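\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}
\title{On the torsion of differentials of curve branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smoothable branch of a curve, the length of the torsion of the K\"ahler
differentials is at least the $\delta$-invariant. We show that no estimate of
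this kind holds for arbitrary branches, even up to a constant factor and even
with the multiplicity in place of $\delta$. The examples are explicit
Gorenstein monomial curves, defined by sums of binary digits. Their Tjurina
numbers are an arbitrarily small fraction of their multiplicities, and hence of
their Milnor numbers. This rules out the linear quantitative forms of Berger's
conjecture for branches. The conjecture itself remains open for branches.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:Intro}
Let $k$ be an algebraically closed field of characteristic zero. Berger
\cite{Berger} conjectured in 1963 that a reduced curve over $k$ is non-singular
if its module of differentials is torsion-free. Gao \cite{Gao} has recently
disproved this by a singularity with a very large number of smooth branches.
As he points out, his example leaves open the analytically irreducible case.
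This is the setting of much of the work on the conjecture (see \cite{Report}
and \cite{HMM}).

By a {\sl branch} we mean a $k$-subalgebra $A \subseteq k[[t]]$ of finite
codimension $\delta(A)$. Let $m(A)$ be its multiplicity, let $\Omega_A$ be its
universally finite module of differentials, and let $T(A)$ be the torsion
submodule of $\Omega_A$. Several classical cases of the conjecture rest on the
stronger statement
\begin{equation}\label{eqn:BG}
\dim_k T(A) \ge \delta(A).
\end{equation}
This holds for complete intersections by \cite{Berger}, and for smoothable
complex branches by the work of Bassein \cite{Bassein} and Buchweitz--Greuel
\cite[\S~6]{BG}. Herzog and Waldi \cite{HW} proved related length formulas in
the linkage class of a complete intersection. For a smoothable monomial branch,
one even has $\dim_k T(A) \ge 2\delta(A)$. Without smoothability, singular
monomial branches are known to have non-zero torsion by a theorem of Scheja
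\cite{Scheja}.

Since $\delta(A) \ge m(A)-1$, these results raise the following question.
A positive answer to either form of it would prove Berger's conjecture for
branches.

\begin{ques}\label{ques:main}
Does \eqref{eqn:BG} hold for every branch? If not, is there at least a constant
$\epsilon > 0$ such that $\dim_k T(A) \ge \epsilon\,(m(A)-1)$ for every branch?
\end{ques}

For curves with many branches, the answer is negative by \cite{Gao}. That
construction rests on a finite set of points indexed by matrices over
$\mathbb F_2$, with one branch for each point. We know of no earlier example of
a single branch which violates \eqref{eqn:BG}.

\subsection{Main result}\label{sect:MR}
We answer both parts of Question~\ref{ques:main} in the negative, already for
Gorenstein monomial curves. For a numerical semigroup $\Gamma$, we write
$k[[\Gamma]]$ for the branch $k[[t^a : a \in \Gamma]]$. The symbol $\log$
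denotes the natural logarithm.

\begin{thm}\label{thm:main}
Let $M \ge 1$ and $N \ge 64M$ be integers, and set
\begin{equation}\label{eqn:param}
d = \lceil 100 N \log N \rceil, \qquad n = (2N-1)d+1, \qquad q = 2^n.
\end{equation}
There is a symmetric numerical semigroup $\Gamma$ with multiplicity $Mq$ and
with $Nq$ gaps for which the following hold.
\begin{enumerate}
\item
The monomial branch satisfies $|\dim_k T(k[[\Gamma]]) - q| \le q/N$.
\item
Every branch $A$ with value semigroup $\Gamma$ is Gorenstein and satisfies
\[
\dim_k T(A) \le \Big(1+\frac1N\Big)\frac{m(A)}{M} =
\Big(1+\frac1N\Big)\frac{\delta(A)}{N}.
\]
\end{enumerate}
\end{thm}

For $M=1$ the semigroup is
\[
\Gamma = \{qj+\gamma \ : \ 0 \le \gamma < q, \ s(\gamma) \le dj\},
\]
where $s(\gamma)$ is the sum of the binary digits of $\gamma$.

\begin{remk}\label{remk:open}
Theorem~\ref{thm:main} does not settle Berger's conjecture for branches. The
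torsion of $k[[\Gamma]]$ is small but not zero, and we do not produce a
singular branch without torsion.
\end{remk}

\subsection{Tjurina numbers of Gorenstein branches}\label{sect:TJ}
Let $\tau(A) = \dim_k T^1_A$ be the Tjurina number of a branch, and let
$\mu(A) = 2\delta(A)$ be its Milnor number. A smoothable quasi-homogeneous
Gorenstein curve singularity has $\tau \ge \mu$ (see \cite{BG} and
\cite{Greuel}). Without smoothability, the Tjurina number of such a branch can
be far below even its multiplicity.

\begin{cor}\label{cor:Tjurina}
There is a constant $C$, and there are Gorenstein monomial branches of
arbitrarily large multiplicity $m$, such that
\[
\mu = 128\,m \qquad \text{and} \qquad
\tau \le C\, m \sqrt{\frac{\log\log m}{\log m}}.
\]
In particular, $\mu/\tau$ is unbounded on irreducible quasi-homogeneous
Gorenstein curve singularities.
\end{cor}

\subsection{The genus of nearby curves}\label{sect:GN}
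Examples of symmetric semigroups which are not Weierstrass semigroups are due to
St\"ohr and Torres \cite{Torres}. The curves of Theorem~\ref{thm:main} fail to
be smoothable in a strong quantitative sense. Let $C_\Gamma$ be the projective
rational curve obtained by gluing $\Spec k[t^a : a \in \Gamma]$ to
$\Spec k[t^{-1}]$.

\begin{thm}\label{thm:genus}
Let $\Gamma$ be as in Theorem~\ref{thm:main}, so that $C_\Gamma$ is an integral
Gorenstein curve of arithmetic genus $p_a = Nq$. Consider a flat projective
family over a smooth connected curve which has $C_\Gamma$ as a fiber. Then its
general fiber has geometric genus at most $p_a/N$.
\end{thm}

\subsection{Outline of proofs}
In \S~\ref{sect:Prelim} we identify the dual of the degree $g$ part of the
differentials of a monomial curve with the space of additive functions on the
summands of $g$. This is a variant of Buchweitz's description of $T^1$ in
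\cite{Buchweitz}, and Gao uses the same dual point of view in
\cite[Lemma~3.1]{Gao}.

In \S~\ref{sect:Digit} we study these functions for the digit semigroups. An
element $qj+\gamma$ has room for $dj$ binary digits and uses $s(\gamma)$ of
them. If enough room is left, one can undo carries, and the relations obtained
in this way force an additive function to be linear.

The parameters \eqref{eqn:param} place the typical digit sum $n/2$ half way
between two consecutive multiples of $d$, and make $d$ much larger than its
standard deviation. As a result, almost every residue class modulo $q$ contains
$N$ gaps but contributes only one dimension of torsion. We carry out this count
in \S~\ref{sect:Count}, and deduce Theorem~\ref{thm:genus} by the
semicontinuity argument of \cite{Bassein} and \cite{BG}.

\section{Review of differentials of branches and monomial curves}
\label{sect:Prelim}
A {\sl numerical semigroup} is a submonoid $\Sigma \subseteq \N$ with finite
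complement. The elements of the complement are its {\sl gaps}, and its least
positive element is its {\sl multiplicity}. It is {\sl symmetric} if there is an
integer $F$ such that, for every integer $x$, exactly one of $x$ and $F-x$ lies
in $\Sigma$.

The orders of the non-zero elements of a branch $A$ form a numerical semigroup,
its {\sl value semigroup}. It has $\delta(A)$ gaps and multiplicity $m(A)$. By a
theorem of Kunz \cite{Kunz}, it is symmetric if and only if $A$ is Gorenstein.
The module $T(A)$ has finite length and is the kernel of
$\Omega_A \to k[[t]]\,dt$.

\subsection{Additive functions}
Let $\Sigma$ be a numerical semigroup and let $R = k[t^a : a \in \Sigma]$. We
grade $\Omega_{R/k}$ by giving $t^a\,d(t^b)$ the degree $a+b$. Let
\[
T(\Sigma) = \bigoplus_{g} T(\Sigma)_g
\]
be the kernel of $\Omega_{R/k} \to k[t]\,dt$. It is supported at the origin, so
completion identifies it with $T(k[[\Sigma]])$. Only degrees
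$g \in \Sigma \setminus \{0\}$ can occur. For such $g$ we set
\[
D_\Sigma(g) = \{a \in \Sigma : g-a \in \Sigma\}.
\]
Let $W_\Sigma(g)$ be the space of functions $f: D_\Sigma(g) \to k$ such that
$f(a+b) = f(a)+f(b)$ whenever $a,b \in \Sigma$ and $a+b \in D_\Sigma(g)$. It
contains the function $a \mapsto a$.

\begin{lem}\label{lem:W}
For $g \in \Sigma \setminus \{0\}$, we have
$\dim_k T(\Sigma)_g = \dim_k W_\Sigma(g) - 1$.
\end{lem}
\begin{proof}
The monomials form a $k$-basis of $R$. Hence $\Omega_{R/k}$ is the quotient of
the free $R$-module on symbols $[a]$, $a \in \Sigma$, by the relations
$[a+b] - t^b[a] - t^a[b]$. Its part of degree $g$ has the generators
$v_a = t^{g-a}[a]$ for $a \in D_\Sigma(g)$, and the relations
$v_{a+b} = v_a + v_b$ for $a+b \in D_\Sigma(g)$. Its dual is therefore
$W_\Sigma(g)$. The map to $k[t]\,dt$ sends $v_a$ to $a\,t^{g-1}dt$, so it has
rank one in degree $g$.
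\end{proof}

\subsection{Branches with a given semigroup}

\begin{lem}\label{lem:semicont}
If $A$ is a branch with value semigroup $\Sigma$, then
$\dim_k T(A) \le \dim_k T(\Sigma)$.
\end{lem}
\begin{proof}
Set $A_a = A \cap t^a k[[t]]$ for $a \ge 0$, so that $\gr A = R$. Filter
$\Omega_A$ by the submodules $F^g = \sum_{a+b=g} A_a\,dA_b$. Let $\fm$ be the
maximal ideal of $A$. For each $r$, we have $A_a \subseteq \fm^{r+1}$ for all
large $a$, and hence $F^g \subseteq \fm^r\Omega_A$ for all large $g$. By Krull's
intersection theorem, the filtration is separated.

The universal derivation induces a derivation $R \to \gr \Omega_A$ whose image
generates the target. We obtain graded maps
\[
\Omega_{R/k} \twoheadrightarrow \gr \Omega_A \to k[t]\,dt,
\]
whose composite is the natural one. The kernel of the second map is thus a
quotient of $T(\Sigma)$. It contains $\gr T(A)$, formed with the induced
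filtration, and $\gr T(A)$ has the same dimension as $T(A)$.
\end{proof}

\begin{lem}\label{lem:dual}
If $A$ is a Gorenstein branch, then $\tau(A) = \dim_k T(A)$.
\end{lem}
\begin{proof}
Since $A$ is reduced and $k$ is perfect, $T^1_A = \Ext^1_A(\Omega_A, A)$. By
local duality, this module is the Matlis dual of $H^0_{\fm}(\Omega_A) = T(A)$.
\end{proof}

\section{The digit semigroups}\label{sect:Digit}
In this section $n$, $d$ and $M$ are arbitrary positive integers, and $q = 2^n$.
We write an integer as $qj+\gamma$ with $0 \le \gamma < q$, and call $j$ its
{\sl level} and $\gamma$ its {\sl residue}. We set
\[
H = \{0\} \cup \{j \in \N : j \ge M\}, \qquad
\Sigma = \Sigma_M = \{qj+\gamma \ : \ j \in H, \ s(\gamma) \le dj\}.
\]
The binary digit sum $s$ is subadditive and does not increase on reduction
modulo $q$. Hence $\Sigma$ is a numerical semigroup, of multiplicity $Mq$.

Let $\rho(\gamma)$ be the length of the longest run of zeros in the $n$-digit
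binary expansion of $\gamma$, leading zeros included. For
$g = qj+\gamma \in \Sigma$, let
\[
z(g) = dj - s(\gamma) \ge 0.
\]
Our aim is the following result.

\begin{prop}\label{prop:local}
Let $g = qj+\gamma \in \Sigma$ have level $j > 5M$.
\begin{enumerate}
\item
We have $\dim_k T(\Sigma)_g \le n$.
\item
If $z(g) \ge \rho(\gamma)+2$, then $\dim_k T(\Sigma)_g \le 1$.
\item
If $z(g) \ge d+\rho(\gamma)+3$, then $T(\Sigma)_g = 0$.
\item
If $z(g) < d$, then $\dim_k T(\Sigma)_g \ge 1$.
\end{enumerate}
\end{prop}

\subsection{An exchange lemma}
Let $X$ be a set with $dj$ elements, where $j \ge 5M$. We call $Y \subseteq X$
{\sl admissible} if $|Y| = di$ with $i \in H$ and $j-i \in H$.

\begin{lem}\label{lem:exchange}
Let $\Phi$ be a $k$-valued function on the admissible subsets of $X$. Assume
that $\Phi(Y \cup Y') = \Phi(Y)+\Phi(Y')$ whenever $Y$ and $Y'$ are disjoint
admissible sets with admissible union. Then there is a unique function
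$\phi: X \to k$ such that $\Phi(Y) = \sum_{x \in Y}\phi(x)$ for all admissible
$Y$.
\end{lem}
\begin{proof}
We first record an elementary fact.
\begin{enumerate}
\item[$(*)$]
If a function on a set with more than $dM$ elements has sum zero on every subset
with $dM$ elements, then it is zero.
\end{enumerate}
Indeed, exchanging one element shows that the function is constant, and $k$ has
characteristic zero. This gives the uniqueness of $\phi$.

Call a subset a {\sl block} if it has $di$ elements with $M \le i \le 2M$. Since
$j \ge 5M$, blocks and disjoint unions of two blocks are admissible. Fix
distinct $x,y \in X$. For $Z \subseteq X \setminus \{x,y\}$ such that
$Z \cup \{x\}$ is a block, put
\[
\Delta(Z) = \Phi(Z \cup \{x\}) - \Phi(Z \cup \{y\}).
\]
If $Z$ and $Z'$ are disjoint sets of this kind, then splitting
$Z \cup Z' \cup \{x,y\}$ in the two evident ways gives $\Delta(Z) = \Delta(Z')$.
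For any two such sets $Z_1$ and $Z_2$, the union $Z_1 \cup Z_2 \cup \{x,y\}$ has
at most $4dM$ elements. We can therefore choose $Z'$ with $dM-1$ elements
outside it, and we conclude that $\Delta(Z_1) = \Delta(Z_2)$.

Denote the common value by $\Delta(x,y)$, and put $\Delta(x,x) = 0$. Using a set
$Z$ which avoids three given elements, we see that
$\Delta(x,y)+\Delta(y,y') = \Delta(x,y')$. Thus
$\Delta(x,y) = \phi(x)-\phi(y)$ for some function $\phi$. Any two blocks of the
same size are joined by a chain of exchanges. Hence there are constants $c_i$
such that
\[
\Phi(Y) = \sum_{x \in Y}\phi(x) + c_i \qquad
\text{for } |Y| = di, \ M \le i \le 2M.
\]

Splitting a set with $d(i+M+1)$ elements in two ways gives
$c_{i+1}+c_M = c_i+c_{M+1}$ for $M \le i < 2M$. We also have $c_{2M} = 2c_M$.
It follows that $c_i = ic_M/M$. After adding $c_M/(dM)$ to $\phi$, the required
formula holds for all blocks. An admissible set with more than $2dM$ elements is
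the disjoint union of a block with $dM$ elements and a smaller admissible set.
The general case follows by induction.
\end{proof}

\subsection{Words and carries}
A {\sl letter} is one of the $n+1$ integers $0,1,2,4,\dots,q/2$. A {\sl word} of
{\sl degree} $i \in H$ is a multiset $\lambda$ of $di$ letters. Its
{\sl weight} is
\[
w(\lambda) = qi + \sum_{x \in \lambda} x.
\]
The weight is additive for sums of multisets. It lies in $\Sigma$, because its
level is at least $i$ and its residue has digit sum at most $di$.

Every $g = qj+\gamma \in \Sigma$ is the weight of its {\sl standard word}
$\sigma(g)$. This has degree $j$ and consists of the powers of two in the
expansion of $\gamma$ together with $z(g)$ zeros. It is the only word of weight
$g$ whose non-zero letters are distinct.

A {\sl carry} is one of the following substitutions in a word:
\[
\{x,x\} \longmapsto \{2x, 0\} \quad (0 < x < q/2), \qquad\qquad
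\{q/2,q/2\} \longmapsto \{\underbrace{0,\dots,0}_{d+2}\}.
\]
Both preserve the weight and lower the number of non-zero letters. The first
preserves the degree, and the second raises it by one.

Let $f \in W_\Sigma(g)$, and let $\lambda$ be a word of weight $g$ and degree at
least $5M$. We apply Lemma~\ref{lem:exchange} to the set of occurrences of
letters in $\lambda$ and to $\Phi(Y) = f(w(Y))$. By uniqueness, the resulting
function takes the same value on all occurrences of a letter. We thus obtain a
function $\phi_\lambda$ on the letters of $\lambda$, depending linearly on $f$,
such that
\begin{equation}\label{eqn:linear}
f(w(Y)) = \sum_{x \in Y}\phi_\lambda(x) \qquad
\text{for all admissible } Y \subseteq \lambda.
\end{equation}

\begin{lem}\label{lem:carry}
Let $\lambda = \nu + \{x,x\}$ be a word of weight $g$ and degree at least $5M$.
Let $\lambda' = \nu + \xi$ be obtained from it by a carry. Then $\phi_\lambda$
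and $\phi_{\lambda'}$ agree on the letters of $\nu$, and
\[
2\phi_\lambda(x) = \sum_{y \in \xi}\phi_{\lambda'}(y).
\]
\end{lem}
\begin{proof}
We have $|\nu| \ge 5dM-2 > dM$. Every part of $\nu$ with $dM$ elements is
admissible in both words. The first assertion therefore follows from
\eqref{eqn:linear} and $(*)$. The second follows because the sum of
$\phi_\lambda$ over $\lambda$ and the sum of $\phi_{\lambda'}$ over $\lambda'$
both equal $f(g)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}
For $f \in W_\Sigma(g)$, we write $\phi = \phi_{\sigma(g)}$.

(1) We claim that $f \mapsto \phi$ is injective. Suppose that $\phi = 0$, and
let $a \in D_\Sigma(g)$. The word $\lambda = \sigma(a)+\sigma(g-a)$ has weight
$g$. Its degree is $j$ or $j-1$, and so is at least $5M$. A finite sequence of
carries transforms $\lambda$ into $\sigma(g)$ without lowering the degree.
Applying Lemma~\ref{lem:carry} backwards along this sequence gives
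$\phi_\lambda = 0$. Hence $f(a) = 0$ by \eqref{eqn:linear}, which proves the
claim. There are $n+1$ letters, so (1) follows from Lemma~\ref{lem:W}.

(2) Let $x < x'$ be consecutive non-zero letters of $\sigma(g)$. Then
$x' = 2^r x$ with $1 \le r \le \rho(\gamma)+1$. Starting from
$\lambda_0 = \sigma(g)$, we define $\lambda_i$ for $1 \le i \le r$ by the
inverse carry
\[
\{x'/2^{i-1}, 0\} \longmapsto \{x'/2^{i}, x'/2^{i}\}.
\]
Since $z(g) \ge r+1$, one zero and the original occurrence of $x$ are untouched
throughout. By Lemma~\ref{lem:carry}, we have
$\phi_{\lambda_i}(0) = \phi(0)$, $\phi_{\lambda_i}(x) = \phi(x)$ and
\[
2\big(\phi_{\lambda_i}(x'/2^i) - \phi(0)\big) =
\phi_{\lambda_{i-1}}(x'/2^{i-1}) - \phi(0).
\]
Hence $\phi(x')-\phi(0) = 2^r(\phi(x)-\phi(0))$. It follows that there is
$c \in k$ with
\begin{equation}\label{eqn:affine}
\phi(x) = \phi(0) + cx \qquad \text{for all letters $x$ of } \sigma(g).
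\end{equation}
By the injectivity proved in (1), we get $\dim_k W_\Sigma(g) \le 2$.

(3) If $\gamma = 0$, then $\sigma(g)$ consists of zeros, so that
$\dim_k W_\Sigma(g) \le 1$. Otherwise, let $x = q/2^{r+1}$ be the largest letter
of $\sigma(g)$. Here $0 \le r \le \rho(\gamma)$. Replace $d+2$ zeros of
$\sigma(g)$ by $\{q/2,q/2\}$. The resulting word $\lambda$ has degree
$j-1 \ge 5M$ and still contains at least $r+1$ zeros. Lemma~\ref{lem:carry}
gives
\[
\phi_\lambda(0) = \phi(0), \qquad \phi_\lambda(x) = \phi(x), \qquad
2\big(\phi_\lambda(q/2)-\phi(0)\big) = d\,\phi(0).
\]
Now apply $r$ inverse carries as in (2), starting from one of the new letters
$q/2$. We find that $\phi_\lambda(q/2)-\phi(0) = 2^r(\phi(x)-\phi(0))$. Together
with \eqref{eqn:affine}, this yields $d\,\phi(0) = cq$. Thus $\phi$ is
determined by $c$, and $\dim_k W_\Sigma(g) \le 1$.

(4) Let $g = a_1+a_2+a_3$ with $a_i = qj_i+\gamma_i \in \Sigma$. Then
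$j_1+j_2+j_3 \le j$. On the other hand,
\[
d(j-1) < s(\gamma) \le s(\gamma_1)+s(\gamma_2)+s(\gamma_3) \le d(j_1+j_2+j_3).
\]
Hence $j_1+j_2+j_3 = j$ and $\gamma_1+\gamma_2+\gamma_3 = \gamma$. This shows
that the level is an element of $W_\Sigma(g)$.

Since $s(\gamma) \ge 2$, the word $\sigma(g)$ has two subwords of degree $M$
which differ in exactly one letter. Their weights are distinct elements of
$D_\Sigma(g)$, both of level $M$. So the level is not proportional to the
function $a \mapsto a$, and $\dim_k W_\Sigma(g) \ge 2$.
\hfill$\square$

\section{Counting the torsion and failure of the lower bounds}
\label{sect:Count}
We now fix $M \ge 1$ and $N \ge 64M$, and take $d$, $n$ and $q$ from
\eqref{eqn:param}. Note that
\begin{equation}\label{eqn:n}
n \le 2Nd \le 202N^2\log N.
\end{equation}
We keep the notation $\Sigma = \Sigma_M \subseteq \Sigma_1$. Let $L$ be the
number of elements of $\Sigma_1$ of level at most $5M$. We call a residue
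$\gamma$ {\sl typical} if
\[
|s(\gamma) - n/2| \le d/4 \qquad \text{and} \qquad \rho(\gamma) \le d/4 - 4.
\]

\begin{lem}\label{lem:numerics}
At most $q/N^6$ residues are not typical. Moreover, $3L^2 \le q/(2N)$.
\end{lem}
\begin{proof}
Hoeffding's inequality \cite{Hoeffding} says that the proportion of residues
with $|s(\gamma)-n/2| > u$ is at most $2\exp(-2u^2/n)$. For $u = d/4$, this is
at most
\[
2\exp(-d/16N) \le 2N^{-25/4} \le \tfrac34 N^{-6},
\]
because $N \ge 64$. The proportion of residues containing a run of $r$ zeros is
at most $n2^{-r}$. So the proportion with $\rho(\gamma) > d/4-4$ is at most
$16n2^{-d/4} \le N^{5-17N} \le \frac14 N^{-6}$. This proves the first assertion.

For the second, we use the estimate $\sum_{i \le r}\binom ni \le (en/r)^r$,
valid for $1 \le r \le n$, with $r = 5Md$. By \eqref{eqn:n}, it gives
\[
L \le 6M\Big(\frac{2eN}{5M}\Big)^{5Md}.
\]
We have $10\log_2(2ey/5) \le y$ for all $y \ge 64$. Taking $y = N/M$, we obtain
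$L^2 \le 36M^2\,2^{Nd} \le N^2\,2^{Nd}$. The assertion follows since
$q > 2^{(2N-1)d}$ and $6N^3 \le 2^{(N-1)d}$.
\end{proof}

\begin{lem}\label{lem:count}
We have $\dim_k T(\Sigma)_{qN+\gamma} = 1$ for every typical residue $\gamma$,
and
\[
\dim_k T(\Sigma) \le q + \frac{q}{2N} + L^2.
\]
\end{lem}
\begin{proof}
Let $\gamma$ be typical. Since $n/2 = Nd - d/2 + 1/2$, we have
\[
\rho(\gamma)+3 \le d/4 - 1/2 \le Nd - s(\gamma) < d.
\]
Thus $qj+\gamma \notin \Sigma$ for $j < N$. Parts (2) and (4) of
Proposition~\ref{prop:local} show that $T(\Sigma)_{qN+\gamma}$ has dimension
one. Part (3) shows that $T(\Sigma)_{qj+\gamma} = 0$ for $j > N$. The typical
residues therefore contribute at most $q$.

If $g$ has level at most $5M$, then $\dim_k W_\Sigma(g) \le |D_\Sigma(g)| \le L$.
All these degrees together contribute at most $L^2$.

It remains to consider $g = qj+\gamma$ with $j > 5M$ and $\gamma$ not typical.
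Since $s(\gamma)+\rho(\gamma) \le n$, for $j > 2N$ we have
\[
z(g) \ge (2N+1)d - n + \rho(\gamma) = 2d-1+\rho(\gamma) \ge d+\rho(\gamma)+3.
\]
So only the levels $j \le 2N$ contribute, and each contributes at most $n$ for a
given $\gamma$. By Lemma~\ref{lem:numerics} and \eqref{eqn:n}, the total is at
most
\[
\frac{2Nn\,q}{N^6} \le \frac{404\log N}{N^2}\cdot\frac qN \le \frac q{2N}.
\qedhere
\]
\end{proof}

\subsection{Passage to a symmetric semigroup}
Let $F = 2Nq-1$. Let $E = \Sigma_1 \setminus \Sigma$ be the set of elements of
$\Sigma_1$ of levels $1,\dots,M-1$. We define
\[
E' = \{F-a : a \in E\}, \qquad \Gamma = \Sigma \cup E'.
\]
For $M = 1$, both $E$ and $E'$ are empty.

\begin{lem}\label{lem:symmetric}
The set $\Gamma$ is a symmetric numerical semigroup with multiplicity $Mq$ and
with $Nq$ gaps. It agrees with $\Sigma$ in all levels at most $N$, and
\[
\dim_k T(\Gamma) \le \dim_k T(\Sigma) + 2L^2.
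\]
\end{lem}
\begin{proof}
An integer $x = qj+\gamma$ lies in $\Sigma_1$ if and only if
$s(\gamma) \le dj$. The integer $F-x$ has level $2N-1-j$, and its residue has
digit sum $n-s(\gamma)$. As $n = (2N-1)d+1$, it lies in $\Sigma_1$ if and only
if $s(\gamma) \ge dj+1$. So exactly one of $x$ and $F-x$ lies in $\Sigma_1$. The
same holds for $\Gamma$, which is obtained from $\Sigma_1$ by exchanging $E$ for
$E'$. In particular, $\Gamma$ has $(F+1)/2 = Nq$ gaps.

The elements of $E'$ have level at least $2N-M > N$. Hence $\Gamma$ agrees with
$\Sigma$ up to level $N$, and its least positive element is $Mq$. Every element
of $E$ is less than $Mq$, and $\Sigma$ contains all integers greater than $F$.
It follows that
\begin{equation}\label{eqn:absorb}
y + a \in \Sigma \qquad \text{for } y \in E' \text{ and }
a \in \Gamma \setminus \{0\}.
\end{equation}
Thus $\Gamma$ is a semigroup. Since $E' \cap \Sigma = \emptyset$, we also see
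that $D_\Gamma(y) = \{0,y\}$ for $y \in E'$, so that $T(\Gamma)_y = 0$.

Now let $g \in \Sigma \setminus \{0\}$, and let $f$ lie in the kernel of the
restriction map $W_\Gamma(g) \to W_\Sigma(g)$. Every element of
$D_\Gamma(g) \setminus D_\Sigma(g)$ is a term of a decomposition $g = y+a$ with
$y \in E'$ and $a \in \Gamma \setminus \{0\}$. Here $f(y) = -f(a)$, because
$f(g) = 0$.

Suppose that $a \in \Sigma$ has level at least $2M$. Splitting $\sigma(a)$, we
can write $a = a_1+a_2$ with $a_1,a_2 \in \Sigma \setminus \{0\}$. Both $a_i$
lie in $D_\Sigma(g)$ by \eqref{eqn:absorb}, and hence $f(a) = 0$. The dimension
of the kernel is therefore at most the number of decompositions $g = y+a$ in
which $a$ lies in $E'$ or has level less than $2M$. The sum of these numbers
over all $g$ is at most $|E|(|E|+L) \le 2L^2$. We conclude by
Lemma~\ref{lem:W}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
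We take $\Gamma$ as in Lemma~\ref{lem:symmetric}. Lemmas~\ref{lem:numerics},
\ref{lem:count} and \ref{lem:symmetric} give
\[
\dim_k T(\Gamma) \le q + \frac q{2N} + 3L^2 \le q + \frac qN.
\]
For $g \in \Sigma$ of level $N$, we have $W_\Gamma(g) = W_\Sigma(g)$. Hence each
typical residue contributes one dimension to $T(\Gamma)$ in level $N$, and
$\dim_k T(\Gamma) \ge q - q/N^6$. This proves (1). Part (2) follows from (1),
Lemma~\ref{lem:semicont} and Kunz's theorem.
\hfill$\square$

\subsection{Proof of Corollary~\ref{cor:Tjurina}}
Take $N = 64M$ and $A = k[[\Gamma]]$. Then $m = Mq$ and $\mu = 2Nq = 128m$. By
Theorem~\ref{thm:main} and Lemma~\ref{lem:dual}, we have $\tau \le 2m/M$. The
definition of $q$ and \eqref{eqn:n} give
\[
N \le \log m \le 203N^2\log N.
\]
Therefore $N^2 \ge \log m/(203\log\log m)$, which gives the stated bound on
$\tau$. It remains to let $M$ tend to infinity.
\hfill$\square$

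\subsection{Proof of Theorem~\ref{thm:genus}}
Let $Y$ be an integral projective curve of arithmetic genus $p_a$, and let
$\pi: \widetilde Y \to Y$ be its normalization, of genus $p$. Let $T_Y$ and
$Q_Y$ be the kernel and the cokernel of
$\Omega_Y \to \pi_*\Omega_{\widetilde Y}$. They have finite length, and
\[
\chi(\Omega_Y) = \ell(T_Y) + (p-1) - \ell(Q_Y).
\]
Every one-form on a formal disc is exact in characteristic zero. So
differentiation maps $\pi_*\sO_{\widetilde Y}/\sO_Y$ onto $Q_Y$, and
$\ell(Q_Y) \le p_a - p$. We conclude that
\begin{equation}\label{eqn:chi-general}
\chi(\Omega_Y) \ge 2p - 1 - p_a.
\end{equation}
For $Y = C_\Gamma$, the cokernel has a basis consisting of the forms
$t^{a-1}dt$, where $a$ runs over the gaps of $\Gamma$. Hence
\begin{equation}\label{eqn:chi-special}
\chi(\Omega_{C_\Gamma}) = \dim_k T(\Gamma) - 1 - p_a.
\end{equation}

Let $\sX \to S$ be a family as in the theorem, with fiber $X_0 = C_\Gamma$.
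After shrinking $S$ around $0$, we can assume that all fibers are integral and
that $\sF = \Omega_{\sX/S}$ is flat over $S \setminus \{0\}$. The
$\sO_S$-torsion subsheaf $\sT$ of $\sF$ is then supported at the singular point
of $X_0$. Since $\sF/\sT$ is flat over $S$, the sequence
\[
0 \to \sT|_{X_0} \to \Omega_{X_0} \to (\sF/\sT)|_{X_0} \to 0
\]
is exact. Its first term has finite length, and its last term has the same Euler
characteristic as $\Omega_{X_s}$ for $s \ne 0$. It follows that
$\chi(\Omega_{X_s}) \le \chi(\Omega_{X_0})$. By \eqref{eqn:chi-general},
\eqref{eqn:chi-special} and Theorem~\ref{thm:main}, the geometric genus $p$ of
$X_s$ satisfies
\[
2p \le \dim_k T(\Gamma) \le 2q = 2p_a/N.
\]
This proves the theorem.
\hfill$\square$

\end{document}
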